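# ASYMPTOTIC OPTIMALITY OF CROSS-VALIDATION FOR TIME SERIES REGRESSION WITHOUT STATIONARITY OR MIXING

Claude

*Autonomous unpublished manuscript*

Bandwidth selection is studied for Nadaraya–Watson and local linear regression with dependent observations. The ordinary leave-one-out bandwidth is proved to attain the smallest squared error up to a factor $1+o_P(1)$. Stationarity, mixing and the Markov property are replaced by conditions on sums of conditional densities. The errors need only two moments, and the regression function need not be continuous. The result settles the case of structural nonparametric cointegration, where the regressor is integrated or fractionally integrated and the errors are serially correlated and endogenous. An example shows that martingale difference errors alone do not make cross-validation optimal.

## 1. Introduction.

1.1. *The problem.* Suppose that we observe pairs $(x_t,y_t)\in\mathbb R^d\times\mathbb R$ satisfying

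$$(1)\qquad y_t=f(x_t)+u_t,\qquad t=1,\dots,n,$$

and estimate $f$ by a kernel smoother $\hat f_h$ with bandwidth $h$. Given a compactly supported weight $w$, we measure the error by

$$(2)\qquad L_n(h)=\sum_{t=1}^n w(x_t)\{\hat f_h(x_t)-f(x_t)\}^2 .$$

A data-driven bandwidth $\hat h$ in a set $\mathcal H_n$ is *asymptotically optimal* if

$$(3)\qquad L_n(\hat h)\Big/\inf_{h\in\mathcal H_n}L_n(h)\longrightarrow1\quad\text{in probability}.$$

Our main question is whether leave-one-out cross-validation has this property in the structural cointegration model of Wang and Phillips [15, 16]. There $x_t$ is the partial sum of a linear process with short or long memory, and $u_t$ is a serially correlated sequence driven in part by the same innovations.

The usual justification of cross-validation, that it estimates the risk without bias, does not apply to this model. The conditional mean $\mathbf E[u_t|x_t]$ is not zero. Deleting observation $t$ does not remove $u_t$ from the fit, since later regressors and errors depend on it. Moreover, the effective sample size stays random in the limit.

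We answer the question affirmatively, by means of a theorem for general adapted sequences. The results are as follows:

- Property (3) holds under conditions that involve no stationarity, mixing or Markov assumption (Theorem 1).
- These conditions hold in the structural cointegration model. For smooth $f$, cross-validation recovers both the order and the random constant of the optimal bandwidth (Theorem 2).
- They also hold for stationary ergodic sequences and Harris recurrent chains with regular conditional densities and conditionally centered errors. No rate of mixing or recurrence is required (Proposition 1).
- For the Nadaraya–Watson estimator, (3) can fail with i.i.d. Gaussian errors and conditional design densities tending uniformly to one (Theorem 3).

1.2. *Cross-validation.* For independent observations, (3) goes back to Härdle and Marron [11]. Mixing sequences were treated by Härdle and Vieu [12] and Xia and Li [19]. The use of ordinary cross-validation in autoregressions with martingale difference or uncorrelated errors is advocated in [3] and [4]. Hall, Lahiri and Polzehl [10] study modified criteria for fixed designs with dependent errors.

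Our proof uses three known techniques. The first is the splitting of a kernel sum into a martingale and a sum of conditional densities, as in Wu and Mielniczuk [18]. The second is the use of martingale isometries to bound linear and quadratic functionals of the Fourier transform of the noise, with the recent past treated separately; this appears for diffusions in Lemmas 2 and 3 of Dalalyan [6]. The third is a strong converse inequality in the sense of Ditzian and Ivanov [7], of which we prove a weighted version.

1.3. *Nonstationary regression.* Karlsen, Myklebust and Tjøstheim [14] described bandwidth choice in nonlinear cointegration as largely unresolved, and used cross-validation in practice. Guerre [9] obtained design-adaptive rates of convergence. Bandi, Corradi and Wilhelm [1] proposed a selector based on moment conditions that is rate-optimal up to a logarithm. Wang and Phillips [17] showed that the optimal bandwidth for an integrated regressor is random.

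The closest result is that of Bandi, Corradi and Wilhelm [2], who prove the optimality of cross-validation when the data form a $\beta$-recurrent Markov chain. This does not cover fractional regressors or linear process errors with infinitely many lags. To our knowledge, (3) has not been established for the structural model.

Section 2 defines the procedure and Section 3 contains the main results. Further models and the counterexample are discussed in Section 4. The proofs of the theorems occupy Section 5.

## 2. Construction of the estimator.

2.1. *The estimator with a given bandwidth.* Let $D\subset\mathbb R^d$ be a closed cube. We take $w=v^2$, where $v\ge0$ is a nonzero $C^\infty$ function supported in the interior of $D$. Put $k=\lfloor d/2\rfloor+1$. The kernel $K$ is an even probability density of class $C^{2k}$, supported in the unit ball, with $\int zz^\top K(z)\,dz=\mu_2I$. We write $\Psi_h=h^{-d}\Psi(\cdot/h)$ for the dilation of a function $\Psi$, and $\|\cdot\|$ for the $L^2$-norm.

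Let $r\in\{0,1\}$ be the degree of the local fit. Set $P(z)=1$ if $r=0$ and $P(z)=(1,z^\top)^\top$ if $r=1$, and let $\mathbf e=P(0)$. The estimator is

$$\hat f_h(x)=\mathbf e^\top\hat\Gamma_h(x)^{-1}\sum_t(KP)_h(x_t-x)\,y_t,\qquad \hat\Gamma_h(x)=\sum_t(KPP^\top)_h(x_t-x).$$

It is set to zero when the matrix is singular. Thus $r=0$ gives the Nadaraya–Watson estimator and $r=1$ the local linear one.

2.2. *The criterion.* Let $\hat f_{h,-t}$ be the estimator computed without observation $t$, and put

$$(4)\qquad CV_n(h)=\sum_tw(x_t)\{y_t-\hat f_{h,-t}(x_t)\}^2 .$$

If $\hat\Gamma_h(x_t)$ is invertible and the leverage $\ell_t=K_h(0)\mathbf e^\top\hat\Gamma_h(x_t)^{-1}\mathbf e$ is less than one, the deletion formula of least squares gives

$$(5)\qquad y_t-\hat f_{h,-t}(x_t)=\{y_t-\hat f_h(x_t)\}/(1-\ell_t).$$

Hence $CV_n$ is close to the residual sum of squares plus the penalty $2\sum w(x_t)u_t^2\ell_t$. We must show that this penalty cancels the term $2\sum w(x_t)u_t(\hat f_h-f)(x_t)$.

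The difficulty is that $\hat\Gamma_h$ depends on the future of every $u_t$. We shall replace it by one of finitely many deterministic functions. The resulting error is smooth at scale $h$, so it can be bounded pathwise against a negative Sobolev norm of the noise.

2.3. *Summary of the procedure.* Count the number $N$ of regressors in $D$, and let $\hat h$ minimize (4) over

$$\mathcal H_n=\big[(\log^2N/N)^{1/d},\ 1/\log N\big].$$

The final estimator is $\hat f_{\hat h}$. It uses no information on the persistence of the regressor.

## 3. Assumptions and main results.

Let $(x_t,u_t)$ be adapted to a filtration $(\mathscr F_t)$. Both may depend on $n$, but $f$ does not. We fix an integer $m\ge1$ and suppose that there are jointly measurable random functions $p_t,g_t,q_t$, vanishing outside $D$, such that

$$\mathbf E\big[(1,u_t,u_t^2)\mathbb 1\{x_t\in B\}\,\big|\,\mathscr F_{t-m}\big]=\int_B(p_t,g_t,q_t)(x)\,dx$$

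for Borel sets $B\subset D$. For a deterministic sequence $a_n\to\infty$, unknown to the statistician, put $\lambda_n=a_n^{-1}\sum_{t\le n}p_t$. We impose the following conditions.

C1. The sequence $\lambda_n$ is tight in $C(D)$, and $1/\min_D\lambda_n=O_P(1)$. If $r=1$, we set $\rho\equiv1$. If $r=0$, we further require a deterministic positive $\rho\in C^1(D)$ for which the Lipschitz constant satisfies

$$(6)\qquad \operatorname{Lip}_D(\lambda_n/\rho)=o_P(1).$$

C2. $\|\sum_tq_t\|_\infty=O_P(a_n)$ and $a_n/\sum_tw(x_t)u_t^2=O_P(1)$.

C3. $\|\sum_tg_t\|^2+\sum_t\|g_t\|^2=o_P(a_n^{1+d/(d+4)})$.

C4. For every sequence $\delta_n\to0$,

$$\sum_{0<|s-t|<m}|u_su_t|\,\mathbb 1\{x_s,x_t\in D,\ |x_s-x_t|\le\delta_n\}=o_P(a_n).$$

C5. The function $f$ is measurable and bounded on $D$, and $\int f\operatorname{div}(\rho^2\nabla\phi)\ne0$ for some $\phi\in C_c^\infty(\{v>0\})$.

Condition C1 takes the place of mixing. For example, let $x_t=z_t+\epsilon_t$, where $z_t$ is any function of the past and $\epsilon_t$ is independent of the past with a fixed density $p$. If $\log p$ is uniformly continuous, then $\log\lambda_n$ inherits its modulus of continuity. For $r=1$, C1 then says only that the predicted number of visits to $D$ is of order $a_n$.

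Condition C3 is void when $g_t=0$, and otherwise limits the accumulated effect of endogeneity and serial correlation. Condition C4 excludes ties between neighboring regressors and is void when $m=1$. Condition C5 prevents the leading bias from vanishing. If $d=1$, $\rho\equiv1$ and $\{v>0\}$ is an interval, it means that $f$ is bounded and not almost everywhere affine there.

On the support of $v$, define $b_h=K_h*(\rho f)/(K_h*\rho)-f$. Put

$$V_n=\frac1{a_n}\sum_t\frac{w(x_t)u_t^2}{\lambda_n(x_t)},\qquad \Delta_n(h)=a_n\int b_h^2w\lambda_n+\|K\|^2V_nh^{-d}.$$

Let $\underline h_n\le\bar h_n$ be deterministic sequences with

$$(7)\qquad \bar h_n\to0,\qquad a_n\underline h_n^{\,d}/\log a_n\to\infty .$$

THEOREM 1. *Under* C1–C5, *uniformly in $h\in[\underline h_n,\bar h_n]$,*

$$(8)\qquad \frac{L_n(h)}{\Delta_n(h)}=1+o_P(1),\qquad \frac{CV_n(h)-\sum_tw(x_t)u_t^2}{\Delta_n(h)}=1+o_P(1).$$

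*Consequently, a minimizer $\hat h$ of $CV_n$ satisfies* (3) *for any, possibly random, closed set $\mathcal H_n$ that is nonempty and contained in $[\underline h_n,\bar h_n]$ with probability tending to one.*

The set in Section 2.3 qualifies, because $N/a_n=\int_D\lambda_n+o_P(1)$ by Lemma 3 below.

*Consequence.* If also $f\in C^2(D)$, then $h^{-2}b_h$ converges uniformly to $b=\mu_2\operatorname{div}(\rho^2\nabla f)/(2\rho^2)$. Minimizing the resulting equivalent of $\Delta_n$ shows that the bandwidth of Section 2.3 satisfies

$$\hat h=\bigg(\frac{d\,\|K\|^2V_n}{4a_n\int b^2w\lambda_n}\bigg)^{1/(d+4)}(1+o_P(1)).$$

We now turn to structural cointegration. Let $d=1$. Let $(\epsilon_t,\zeta_t)$, $t\in\mathbb Z$, be i.i.d., centered and square integrable, with $\epsilon_t$ scalar and $\zeta_t$ a vector that may depend on $\epsilon_t$. Put $x_0=0$ and

$$(9)\qquad x_t-x_{t-1}=\sum_{j\ge0}\vartheta_j\epsilon_{t-j},\qquad u_t=\sum_{i\ge0}\psi_i^\top\zeta_{t-i},$$

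where $\vartheta_0=1$, $\sum_i(1+i)^{1/4}|\psi_i|<\infty$ and $\sigma^2=\mathbf Eu_t^2>0$. We allow two cases:

- *Short memory:* $\sum|\vartheta_j|<\infty$ and $\sum\vartheta_j\ne0$. We then set $H=1/2$.
- *Long memory:* $\vartheta_j\sim cj^{H-3/2}$ for some $c\neq0$ and $1/2<H<1$.

We suppose that $\epsilon_0$ has a density $p\in C^2(\mathbb R)$ such that

$$(10)\qquad p(x)\big(1+\mathbf E[|\zeta_0|^2\,|\,\epsilon_0=x]\big)+|p'(x)|+|p''(x)|\le C/(1+x^2).$$

Jointly Gaussian innovations satisfy (10).

THEOREM 2. *In the model* (9)–(10), *conditions* C1–C4 *hold for both $r=0$ and $r=1$, with $m=1$, $a_n=n^{1-H}$ and $\rho\equiv1$. Hence the bandwidth of Section* 2.3 *is asymptotically optimal for every $f$ satisfying* C5. *If moreover $f\in C^2(D)$, then*

$$(11)\qquad \hat h^5\sum_{t=1}^nw(x_t)\longrightarrow\frac{\sigma^2\|K\|^2(\int w)^2}{\mu_2^2\int(f'')^2w}\quad\text{in probability}.$$

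Thus $\hat h$ has order $n^{-(1-H)/5}$, with a random constant governed by a local time. The errors enter (11) only through their variance.

## 4. Remarks and extensions.

4.1. *Scope of the results.* The proof of Theorem 1 also gives (8) for the integrated loss $a_n\int(\hat f_h-f)^2w\lambda_n$. It applies unchanged to the criteria $\sum w(x_t)\{y_t-\hat f_h(x_t)\}^2\,\Xi(\ell_t)$ with $\Xi(\ell)=1+2\ell+O(\ell^2)$.

The weight is fixed, so windows that expand with $n$ are not covered. We also require conditional densities and a smooth kernel. For this reason our hypotheses do not contain those of all earlier results for independent or mixing data.

4.2. *Ergodic sequences and recurrent chains.* Let $(x_t,u_t)$ be a fixed function of $X_t$, where $X$ is a Markov chain on a Polish space with $\sigma$-finite invariant measure $\pi$ and natural filtration $(\mathscr F_t)$. Suppose that $X$ is either stationary and ergodic with marginal law $\pi$, or Harris recurrent with any initial law. Every stationary ergodic sequence is of the first type, with $X_t$ its whole past. Write $p_t=p(X_{t-m},\cdot)$ and $q_t=q(X_{t-m},\cdot)$.

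PROPOSITION 1. *Suppose that $g_t=0$, that $p(z,\cdot)\in C^{1-r}(D)$, and that*

$$\int\big(\|p(z,\cdot)\|_{C^{1-r}(D)}+\|q(z,\cdot)\|_\infty\big)\,\pi(dz)<\infty .$$

*Suppose also that $\bar p=\int p(z,\cdot)\,\pi(dz)$ and $\bar q=\int q(z,\cdot)\,\pi(dz)$ are positive on $D$, and that $\mathbf P_\pi(x_0=x_j\in D)=0$ for $0<j<m$. Then* C1–C4 *hold, with $\rho=\bar p$ if $r=0$.*

PROOF. Fix $F_0>0$ with $\pi(F_0)=1$ and put $T_n=\sum_{t\le n}F_0(X_t)$. There is a deterministic $a_n\to\infty$ such that $T_n/a_n$ and $a_n/T_n$ are bounded in probability. In the stationary case take $a_n=n$; for Harris chains this is a theorem of Chen [5].

By the ratio ergodic theorem, $T_n^{-1}\sum_tF(X_{t-m},\dots,X_t)\to\mathbf E_\pi F$ almost surely for every integrable $F$. Approximation by simple functions extends this to functions with values in the separable space $C^{1-r}(D)$. Hence $\lambda_n=(T_n/a_n)(\bar p+o(1))$ in that space, which gives C1.

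The same theorem, applied to $\|q_t\|_\infty$ and $w(x_t)u_t^2$, gives C2. Condition C3 is void. Finally, the $\mathbf P_\pi$-integral of $|u_0u_j|\mathbb 1\{x_0,x_j\in D,\ |x_0-x_j|\le\delta\}$ tends to zero with $\delta$ by dominated convergence. This gives C4. $\square$

For example, consider any Harris recurrent autoregression $x_{t+1}=f(x_t)+u_t$ on $\mathbb R$, with $f$ locally bounded and i.i.d. centered Gaussian errors. Take $X_t=(x_t,x_{t+1})$ and $m=2$. The $C^1(D)$-norm of the transition density is at most a constant times its integral over a larger compact interval. That interval is a small set, so it has finite invariant measure, and Proposition 1 applies.

4.3. *Are martingale difference errors enough?* They are not, even for an almost uniform design. In particular, (6) cannot be deleted from Theorem 1.

THEOREM 3. *Let $d=m=1$, $r=0$, $D=[0,1]$ and $f(x)=x^2$, and let $n$ be even. There is an array in which each $u_t$ is standard normal and independent of $(x_t,\mathscr F_{t-1})$, and $\max_t\sup_D|p_t-1|\to0$, with the following property. For some $c>0$ and $\mathcal H_n=[\tau_1n^{-1/5},\tau_2n^{-1/5}]$ with $0<\tau_1<\tau_2$,*

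$$\mathbf P\Big(L_n(\hat h)\ge(1+c)\inf_{h\in\mathcal H_n}L_n(h)\Big)\to1 .$$

For the same data, cross-validation of the local linear estimator is optimal by Theorem 1.

## 5. Proofs.

We write $C$ for constants that may change from line to line, and $\widehat\phi$ for the Fourier transform of a function or measure $\phi$. Only observations with $x_t\in D$ matter when $h$ is small. We therefore set $f=0$ outside $D$ and restrict all sums over observations to $x_t\in D$.

5.1. *An auxiliary result on the bias.* Put $F=vf$ and

$$\beta(h)^2=h^4+\int\min(|h\xi|^4,1)\,|\widehat F(\xi)|^2\,d\xi .$$

The function $\beta=\beta(h)$ is nondecreasing, with $\beta(h)\ge h^2$ and $\beta(2h)\le4\beta(h)$. For $j=0,1$, define the local approximation error $E_j=E_j(x,h)$ by

$$E_j(x,h)^2=\inf_Q\,h^{-d}\int_{|y-x|\le h}(f-Q)^2(y)\,dy,$$

the infimum being over polynomials of degree at most $j$.

PROPOSITION 2. *Under* C5, *for all sufficiently small $h$,*

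$$(12)\qquad \|(v+h^2)E_0\|^2\le C\beta,\qquad \|(v+h^2)E_1\|\le C\beta,$$

$$(13)\qquad C^{-1}\beta\le\|vb_h\|\le C\beta,\qquad \|v\,h\partial_hb_h\|\le C\beta .$$

PROOF. For $|z|\le h$, let $\delta_z^2\phi=\phi(\cdot+z)+\phi(\cdot-z)-2\phi$. Plancherel's identity gives $\|\delta_z^2F\|\le C\beta$. Since

$$(f(\cdot+z)-f)^2+(f(\cdot-z)-f)^2=\delta_z^2(f^2)-2f\delta_z^2f$$

and $\delta_z^2$ is self-adjoint, we have

$$\int v\,(f(\cdot+z)-f)^2\le\int f^2\delta_z^2v-2\int f\delta_z^2F\le C\beta .$$

As $\|E_1\|\le\|E_0\|\le C$, the first bound in (12) follows.

A nonnegative function with bounded second derivatives satisfies $|\nabla v|^2\le Cv$. Taylor's formula for $v$ and the last display therefore give

$$(14)\qquad v(x)f(x+z)=F(x+z)-f(x)\,z\cdot\nabla v(x)+\varrho_z(x),\qquad \|\varrho_z\|\le Ch\sqrt\beta\le C\beta .$$

Split $F=F_1+F_2$, where $F_1$ carries the frequencies $|\xi|\le1/h$. Then $h^2\|\nabla^2F_1\|+\|F_2\|\le C\beta$. Replacing $F(x+z)$ in (14) by $F_1(x)+z\cdot\nabla F_1(x)$ thus approximates $v(x)f(x+z)$ by an affine function of $z$, with error at most $C\beta$ in $L^2(dx)$. This proves the second bound in (12).

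Write $b_h=K_h*f-f+c_h$, where

$$c_h(x)=\int K_h(y-x)\Big\{\frac{\rho(y)}{K_h*\rho(x)}-1\Big\}f(y)\,dy .$$

The kernel multiplying $f(y)$ has integral zero in $y$. It is $O(h^{1-d})$, and so is its image under $h\partial_h$. Hence $|c_h|+|h\partial_hc_h|\le ChE_0$. Likewise $|h\partial_hK_h*f|\le CE_1$, since $h\partial_hK_h$ annihilates affine functions. This gives the last bound in (13).

Integrating (14) against $K_h(z)$ now yields $\|vb_h-(K_h*F-F)\|\le Ch\sqrt\beta$. Because $1-\widehat K(\xi)\asymp\min(|\xi|^2,1)$, we obtain

$$\|vb_h\|\le C\beta,\qquad \beta\le C(\|vb_h\|+h^2).$$

It remains to show that $h^2\le C\|vb_h\|$. With $\phi$ as in C5, the symmetry of $K$ gives

$$\int\phi\rho\,(K_h*\rho)\,b_h=\iint K_h(y-x)\rho(x)\rho(y)f(x)\{\phi(y)-\phi(x)\}\,dy\,dx=\frac{\mu_2h^2}2\int f\operatorname{div}(\rho^2\nabla\phi)+o(h^2).$$

The left side is at most $C\|vb_h\|$ in absolute value, and the last integral is not zero. $\square$

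5.2. *Proof of Theorem* 1. The symbols $o_P$ and $O_P$ are henceforth uniform in $h\in[\underline h_n,\bar h_n]$. Put

$$R=R(h)=a_n\beta(h)^2+h^{-d}.$$

Since $R\ge a_nh^4+h^{-d}\ge a_n^{d/(d+4)}$, the left side of C3 is $o_P(a_nR)$. Identifying measures with their densities, define

$$U=\sum_tu_t\delta_{x_t},\qquad G=\sum_tg_t,\qquad M=U-G,\qquad \bar M=\sum_t\delta_{x_t}-a_n\lambda_n .$$

We use the dual norms

$$\|\phi\|_\pm^2=(2\pi)^{-d}\int|\widehat\phi(\xi)|^2(1+|h\xi|^2)^{\pm k}\,d\xi .$$

The norm $\|\phi\|_+$ is equivalent, uniformly in $h$, to $\sum_{|\alpha|\le k}\|(h\partial)^\alpha\phi\|$. For a finite signed measure $\mu$, a continuous $\phi$, and functions $\Psi\in C_c^{2k}$ and $c\in C_c^\infty$,

$$(15)\qquad |\mu(\phi)|\le\|\mu\|_-\|\phi\|_+,\qquad \|\Psi_h*\mu\|_+\le C\|\mu\|_-,\qquad \|c\,(\Psi_h*\mu)-\Psi_h*(c\mu)\|_+\le C_c\,h\|\mu\|_- .$$

The first bound is the Cauchy–Schwarz inequality. The second follows from $|\widehat\Psi|+|\nabla\widehat\Psi|\le C(1+|\xi|^2)^{-k}$. For the third, the Fourier transform of the difference is

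$$(2\pi)^{-d}\int\widehat c(\xi')\{\widehat\Psi(h\xi-h\xi')-\widehat\Psi(h\xi)\}\,\widehat\mu(\xi-\xi')\,d\xi'.$$

The factor in braces is bounded by $Ch(1+|\xi'|)^{2k+1}(1+|h\xi|^2)^{-k/2}(1+|h\xi-h\xi'|^2)^{-k/2}$, and Minkowski's inequality applies.

The next three lemmas handle linear terms, quadratic terms and the design. They are proved in Section 5.3.

LEMMA 1. *Let $\phi_h(x)$ be deterministic and continuously differentiable in $h$, with $\|\phi_h\|+\|h\partial_h\phi_h\|\le C\beta(h)$. Then*

$$|U(\phi_h)|+|\bar M(\phi_h)|=o_P(R),\qquad \|\phi_h\bar M\|_-^2=o_P(a_nR).$$

Call a deterministic family of even functions $\Phi_h$, not necessarily dilations of one function, *admissible* if $\Phi_h(x)$ and $\partial_h\Phi_h(x)$ are jointly continuous and, uniformly in $h\in[\underline h_n/2,\bar h_n]$,

$$|\widehat{\Phi_h}(\xi)|\le C(1+|h\xi|^2)^{-k},\qquad \|h\partial_h\Phi_h\|^2\le Ch^{-d},\qquad \sup_{|x|\ge\sqrt h}h^d|\Phi_h(x)|=o(1).$$

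LEMMA 2. *We have $\sum u_t^2=O_P(a_n)$. If $\Phi_h$ is admissible and $c_t,c_t'$ are deterministic, uniformly bounded Borel functions, then*

$$\sum_{s,t}c_s(x_s)u_s\,c_t'(x_t)u_t\,\Phi_h(x_s-x_t)=\Phi_h(0)\sum_t(c_tc_t')(x_t)u_t^2+o_P(a_nR).$$

The dilations of $K$ and $K*K$ are admissible. So are those of the function $J$ with $\widehat J=(1+|\xi|^2)^{-k}$, since $2k>d$. The last choice shows that, for bounded $c$,

$$(16)\qquad \|cU\|_-^2=J(0)h^{-d}\sum_tc(x_t)^2u_t^2+o_P(a_nR).$$

LEMMA 3. *We have $\bar M(D)=o_P(a_n)$. If $\Psi$ is Lipschitz and supported in the unit ball, then uniformly in $x\in\operatorname{supp}v$,*

$$a_n^{-1}\sum_t\Psi_h(x_t-x)=\lambda_n(x)\int\Psi+o_P(1).$$

*Moreover, $|\bar M(\phi^2)|\le o_P(a_n)\|\phi\|_+^2$ simultaneously for all continuous $\phi$.*

Fix $\varepsilon>0$. By C1, C2 and Lemma 2, there are a constant $A$ and a compact set $\mathcal C\subset C(D)$ of functions with values in $[1/A,A]$ such that, for large $n$, the event

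$$\Omega_n=\Big\{\lambda_n\in\mathcal C,\ \ \sum u_t^2\le Aa_n,\ \ \sum w(x_t)u_t^2\ge a_n/A\Big\}$$

has probability at least $1-\varepsilon$. On $\Omega_n$ we have $\Delta_n(h)\asymp R$, by (13).

Given $\eta>0$, cover $\mathcal C$ by finitely many balls of radius $\eta$ whose centers are $C^\infty$ functions with values in $[1/A,A]$. Fix one center $\lambda$, and work on the event $\Omega_n\cap\{\sup_D|\lambda_n-\lambda|\le\eta\}$. Call a quantity *negligible* if it is bounded there by $C\eta+o_P(1)$, with $C$ independent of $\eta$ and $\lambda$. Write $X\approx Y$ if $(X-Y)/R$ is negligible. Since there are finitely many centers and $\eta,\varepsilon$ are arbitrary, it suffices to prove

$$L_n(h)\approx\Delta_n(h)\approx CV_n(h)-\sum w(x_t)u_t^2 .$$

Put $Z_h=a_n^{-1}K_h*(vU/\lambda)$. By (15) and (16), $a_n\|Z_h\|_+^2\le(C+o_P(1))R$.

LEMMA 4. *There is a decomposition*

$$(17)\qquad v(\hat f_h-f)=vb_h+Z_h+S_h$$

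*in which $(a_n/R)^{1/2}\|S_h\|_+$ is negligible.*

We first evaluate the loss. Since $b_h$ is bounded, (13) and Lemma 1 with $\phi_h=wb_h^2$ give

$$\sum_t(vb_h)^2(x_t)\approx a_n\int wb_h^2\lambda_n .$$

By Lemma 1 again, $|\bar M(vb_hZ_h)|\le\|vb_h\bar M\|_-\|Z_h\|_+=o_P(R)$. Therefore

$$\sum_t(vb_hZ_h)(x_t)\approx a_n\int vb_hZ_h\lambda=U\Big(\frac v\lambda\,K_h*(\lambda vb_h)\Big)\approx0,$$

the last step being one more application of Lemma 1. Next, Lemma 3, the third bound in (15) and Lemma 2 give, in turn,

$$\sum_tZ_h^2(x_t)\approx a_n\|\sqrt\lambda\,Z_h\|^2\approx a_n^{-1}\|K_h*(vU/\sqrt\lambda)\|^2\approx\|K\|^2h^{-d}V_n .$$

Here $\sqrt\lambda$ is cut off outside $D$ when applying (15). Finally, $\sum S_h^2(x_t)\le(A+o_P(1))a_n\|S_h\|_+^2$ by Lemma 3. The Cauchy–Schwarz inequality disposes of the terms containing $S_h$, and we get $L_n(h)\approx\Delta_n(h)$.

We now apply the measure $vU$ to (17). Its three terms are handled by Lemma 1, Lemma 2 and (15)–(16), respectively. This yields

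$$(18)\qquad \sum_tw(x_t)u_t(\hat f_h-f)(x_t)=U(wb_h)+(vU)(Z_h)+(vU)(S_h)\approx K(0)h^{-d}V_n .$$

By Lemma 3, uniformly over $x_t\in\operatorname{supp}v$,

$$\ell_t=\frac{K(0)(1+o_P(1))}{a_nh^d\lambda_n(x_t)}=o_P(1).$$

Insert (5) into (4) and use $(1-\ell_t)^{-2}=1+2\ell_t(1+o_P(1))$. We obtain

$$CV_n(h)=\sum w(x_t)u_t^2+L_n(h)-2\sum w(x_t)u_t(\hat f_h-f)(x_t)+2K(0)h^{-d}V_n(1+o_P(1))+O_P\Big(\frac{\sqrt{a_nL_n}+L_n}{a_nh^d}\Big).$$

The last term is $o_P(R)$, since $L_n=O_P(R)$, $h^{-d}\le R$ and $a_n\underline h_n^d\to\infty$. By (18), the two terms before it cancel. This proves (8), and (3) follows. $\square$

5.3. *Proofs of the lemmas.* We begin with a localization. For a constant $A'$, let

$$\chi_t=\mathbb 1\Big\{\Big\|\sum_{s\le t}(p_s+q_s)\Big\|_\infty\le A'a_n\Big\}.$$

This variable is $\mathscr F_{t-m}$-measurable. By C1 and C2, all the $\chi_t$ equal one with probability as close to one as we wish, for $A'$ and $n$ large. In all expectations and martingale inequalities below we may therefore multiply the contribution of time $t$ by $\chi_t$. We do so without changing notation, so that $\sum_t(p_t+q_t)\le A'a_n$.

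Group the indices by their residue modulo $m$. For deterministic $\phi$, each of $M(\phi)$ and $\bar M(\phi)$ is then a sum of $m$ martingales, and hence

$$(19)\qquad \mathbf E|M(\phi)|^2+\mathbf E|\bar M(\phi)|^2\le Ca_n\|\phi\|^2 .$$

By Doob's inequality, the same bound holds for the maxima of the partial sums.

Cover $[\underline h_n,\bar h_n]$ by the blocks $\mathcal B_j=[h_j/2,h_j]$, where $h_j=2^{-j}\bar h_n\ge\underline h_n$. On each block $\beta$ and $R$ vary by a bounded factor, and every $C^1$ function $X$ satisfies

$$(20)\qquad \sup_{\mathcal B_j}|X|^2\le C\int_{\mathcal B_j}(|X|^2+|h\partial_hX|^2)\,\frac{dh}h .$$

By (7), summing geometric series gives

$$(21)\qquad \sum_jR(h_j)^{-1}\le C\bar h_n^d\to0,\qquad \sum_j(a_nh_j^d)^{-1/2}\to0 .$$

PROOF OF LEMMA 1. By (19) and (20),

$$\mathbf E\sup_{\mathcal B_j}\big(|M(\phi_h)|^2+|\bar M(\phi_h)|^2\big)\le Ca_n\beta(h_j)^2\le CR(h_j).$$

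Divide by $R(h_j)^2$ and sum using (21). Since also $|G(\phi_h)|\le C\|G\|\beta=o_P(R)$, the first assertion follows.

Now apply (19) and (20) to $e^{i\xi\cdot x}\phi_h(x)$, and integrate against $(1+|h_j\xi|^2)^{-k}d\xi$. This gives

$$\mathbf E\sup_{\mathcal B_j}\|\phi_h\bar M\|_-^2\le CR(h_j)h_j^{-d}.$$

Divide by $a_nR(h_j)$ and sum again. $\square$

PROOF OF LEMMA 2. After localization, $\mathbf E\sum u_t^2\le Ca_n$, which proves the first claim. By polarization we may take $c_t'=c_t$. Put

$$\nu_t=c_t(x_t)u_t\mathbb 1_D(x_t)\delta_{x_t},\qquad \gamma_t=c_tg_t,\qquad \tilde\nu_t=\nu_t-\gamma_t,$$

and $\langle\mu,\nu\rangle=\iint\Phi_h(x-y)\mu(dx)\nu(dy)$. Admissibility implies $|\langle\mu,\nu\rangle|\le C\|\mu\|_-\|\nu\|_-$. We have

$$\Big\langle\sum_t\tilde\nu_t,\sum_t\tilde\nu_t\Big\rangle=2Q_h+\sum_{|s-t|<m}\langle\tilde\nu_s,\tilde\nu_t\rangle,\qquad Q_h=\sum_t\tilde\nu_t(W_{t-m}),\qquad W_t=\sum_{s\le t}\Phi_h*\tilde\nu_s .$$

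*First step: distant pairs.* The function $W_{t-m}$ is $\mathscr F_{t-m}$-measurable, so $Q_h$ is a sum of $m$ martingales. By the maximal form of (19),

$$\mathbf EQ_h^2\le C\,\mathbf E\sum_t\int_Dq_tW_{t-m}^2\le Ca_n\int_D\mathbf E\max_tW_t(x)^2\,dx\le Ca_n^2h^{-d}.$$

The same bound holds for $h\partial_hQ_h$. Hence $Q_h=o_P(a_nR)$ by (20) and (21).

*Second step: close pairs.* We have $\sum\|\nu_t\|_-^2=O_P(a_nh^{-d})$ and $\sum\|\gamma_t\|_-^2=o_P(a_nR)$. By the Cauchy–Schwarz inequality, replacing $\tilde\nu$ by $\nu$ in the sum over $|s-t|<m$ changes it by $o_P(a_nR)$.

Consider the terms with $0<|s-t|<m$. Those with $|x_s-x_t|\le\bar h_n^{1/2}$ total $o_P(a_nh^{-d})$, by C4 and the bound $|\Phi_h|\le Ch^{-d}$. The others total $o(h^{-d})\sum u_t^2$, by admissibility. Therefore

$$\Big\langle\sum_t\tilde\nu_t,\sum_t\tilde\nu_t\Big\rangle=\Phi_h(0)\sum_tc_t(x_t)^2u_t^2+o_P(a_nR).$$

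*Third step: the compensator.* Taking $\Phi_h=J_h$ in the last display shows that $\|\sum\tilde\nu_t\|_-^2=O_P(a_nR)$. If $c_t=c$ does not depend on $t$, then $\|\sum\gamma_t\|_-^2\le C\|G\|^2=o_P(a_nR)$. If every $g_t$ vanishes, then $\sum\gamma_t=0$. In either case we may replace $\sum\tilde\nu_t$ by $\sum\nu_t$ in the display, at cost $o_P(a_nR)$. $\square$

The third step shows that Lemma 2 is to be read with the following restriction: *the weights $c_t,c_t'$ may depend on $t$ only when all $g_t$ vanish.* Section 5.2 uses only weights independent of $t$. Time-dependent weights occur only in Section 5.5, where $g_t=0$.

PROOF OF LEMMA 3. By (7), we can partition $D$ into cubes $I$ of side $\delta_n=o(\underline h_n)$ with $a_n\delta_n^d/\log a_n\to\infty$. Freedman's inequality [8] states that a martingale with increments bounded by one and predictable variation at most $V$ exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2V+2x)\}$. Apply it to the $m$ martingales forming $\bar M(I)$, with $V=A'a_n\delta_n^d$. There are at most $Ca_n$ cubes, so

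$$\max_I|\bar M(I)|=o_P(a_n\delta_n^d).$$

It follows that, simultaneously for all continuous $\phi$,

$$a_n^{-1}|\bar M(\phi)|\le\sum_I\delta_n^d\big\{O_P(1)\operatorname{osc}_I\phi+o_P(1)\sup_I|\phi|\big\}.$$

The choice $\phi=1$ gives the first assertion. The choice $\phi=\Psi_h(\cdot-x)$, together with the asymptotic equicontinuity of $\lambda_n$, gives the second.

For the third, put $S(x)=h^{-d}\sum_{|\alpha|\le k}\int_{|y-x|\le h}|(h\partial)^\alpha\phi|^2dy$. Since $k-d/2\ge1/2$, the rescaled embedding $H^k\subset C^{1/2}$ gives, for every $x\in I$,

$$\sup_I\phi^2\le CS(x),\qquad \operatorname{osc}_I\phi^2\le C(\delta_n/h)^{1/2}S(x).$$

Integrate over $x\in I$, sum over $I$ and use $\int S\le C\|\phi\|_+^2$. $\square$

PROOF OF LEMMA 4. For $x$ near the support of $v$, put

$$T_h(x,y)=(KP)_h(y-x)\big\{f(y)-P((y-x)/h)^\top\theta_h(x)\big\},$$

where $\theta_h(x)$ is determined by $\int T_h(x,y)\rho(y)\,dy=0$. Since $\Gamma=\int KPP^\top$ is diagonal, $\mathbf e^\top\theta_h=f+b_h$ for both values of $r$. The definition of the estimator gives

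$$\hat f_h-f=b_h+a_n\mathbf e^\top\hat\Gamma_h^{-1}(Y_1+Y_2+Y_3),$$

where

$$Y_1(x)=\frac1{a_n}\sum_t(KP)_h(x_t-x)u_t,\qquad Y_2(x)=\frac{\bar M(T_h(x,\cdot))}{a_n},\qquad Y_3(x)=\int T_h(x,y)\lambda_n(y)\,dy .$$

*First step: the noise term.* By Lemma 3, on the support of $v$ we have $a_n^{-1}\hat\Gamma_h=\lambda_n\Gamma+o_P(1)$ and $a_n^{-1}(h\partial)^\alpha\hat\Gamma_h=o_P(1)$ for $1\le|\alpha|\le k$. Thus $a_n\mathbf e^\top\hat\Gamma_h^{-1}-\mathbf e^\top/\lambda$ and its images under $(h\partial)^\alpha$, $|\alpha|\le k$, are uniformly negligible there.

By (15) and (16), $a_n\|Y_1\|_+^2\le(C+o_P(1))R$. Leibniz's rule therefore lets us replace $va_n\mathbf e^\top\hat\Gamma_h^{-1}Y_1$ by $a_n^{-1}(v/\lambda)K_h*U$. The third bound in (15) lets us replace the latter by $Z_h$. It remains to prove that $a_n\|vY_i\|_+^2=o_P(R)$ for $i=2,3$.

*Second step: bounds on $T_h$.* Let $\mathcal D=(h\partial_h)^l(h\partial_x)^\alpha$, with $l\le1$ and $|\alpha|\le k$. Direct differentiation gives

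$$|\mathcal DT_h(x,y)|\le Ch^{-d}\,\mathbb 1\{|y-x|\le h\}\Big(|f(y)|+h^{-d}\int_{|z-x|\le h}|f(z)|\,dz\Big).$$

Now $T_h$ is linear in $f$ and vanishes identically for polynomials of degree at most $r$. On the right side we may therefore subtract any such polynomial from $f$. Consequently,

$$(22)\qquad \int|\mathcal DT_h|\,dy\le CE_r,\qquad \int|\mathcal DT_h|^2dy\le Ch^{-d}E_0^2,\qquad \int\mathcal DT_h\,\rho\,dy=0 .$$

Put $\tilde v=(v+h^2)\mathbb 1_{\operatorname{supp}v}$. From $|\nabla v|^2\le Cv$ we get $|(h\partial)^\alpha v|\le C\tilde v$. Hence $\|vY_i\|_+\le C\sum_{|\alpha|\le k}\|\tilde v(h\partial)^\alpha Y_i\|$.

*Third step: the two design terms.* Apply (19), (20) and (22) for each $x$, integrate over $x$, and use (12). This yields

$$a_n\mathbf E\sup_{\mathcal B_j}\|vY_2\|_+^2\le Ch_j^{-d}\beta(h_j)\le CR(h_j)(a_nh_j^d)^{-1/2},$$

because $R\ge2\beta\,(a_nh^{-d})^{1/2}$. The claim for $Y_2$ follows from (21).

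By C1, the oscillation of $\lambda_n/\rho$ over balls of radius $h$ is $o_P(h^{1-r})$. The first and last relations in (22) then give $|(h\partial)^\alpha Y_3|\le o_P(h^{1-r})E_r$. By (12) and $h\le\sqrt\beta$, we have $h^{1-r}\|\tilde vE_r\|\le C\beta$. Thus $\|vY_3\|_+=o_P(\beta)$, as required. $\square$

Condition (6) has been used only in this last estimate.

5.4. *Proof of Theorem* 2. Let $\mathscr F_t$ be generated by the innovation vectors $(\epsilon_s,\zeta_s)$, $s\le t$. Put $z_t=x_t-\epsilon_t$, so that $p_t=p(\cdot-z_t)$ on $D$. Condition C4 is void.

*First step: Fourier bounds.* For $l<t$, the coefficient of $\epsilon_{t-l}$ in $x_t$ is $c_l=\vartheta_0+\dots+\vartheta_l$. It satisfies $c_l\sim c'l^{H-1/2}$ with $c'\ne0$. Let $\varphi$ be the characteristic function of $\epsilon_0$. Since $\epsilon_0$ has finite positive variance and $p'$ is integrable, $|\varphi(\xi)|^2\le(1+c''\xi^2)^{-1}$ for some $c''>0$.

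Hence, for $\kappa=0,1,2$, any finite set $I$ and all $j\ge j_0$,

$$(23)\qquad \int|\xi|^\kappa\prod_{j/2\le l<j,\ l\notin I}|\varphi(c_l\xi)|\,d\xi\le Cj^{-(1+\kappa)H},$$

where $C$ and $j_0$ depend on $I$ only through its cardinality.

Let $\omega_t$ be a function of the innovation vectors at times $t-l$, $l\in I$. Given these vectors, $x_t$ and $z_t$ have densities bounded by $Ct^{-H}$ when $t\ge j_0$. Therefore, for all $t\ge1$,

$$(24)\qquad \mathbf E\frac{|\omega_t|}{1+x_t^2}+\mathbf E\frac{|\omega_t|}{1+z_t^2}\le Ct^{-H}\,\mathbf E|\omega_t| .$$

Suppose next that $\omega_t$ is centered and square integrable, and that $\max I<j\le t$. Then

$$\Big|\mathbf E\,\omega_t\exp\Big(i\xi\sum_{l\in I}c_l\epsilon_{t-l}\Big)\Big|\le C|\xi|\,j^{H-1/2}(\mathbf E\omega_t^2)^{1/2}.$$

Fourier inversion and (23) with $\kappa=1$ show that, for $j\ge j_0$,

$$(25)\qquad \mathbf E[\omega_t\mathbb 1\{x_t\in dx\}\,|\,\mathscr F_{t-j}]\ \text{ has a density bounded by }\ Cj^{-1}(\mathbf E\omega_t^2)^{1/2}.$$

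In each use of (23) and (25) below, the finitely many $j<j_0$ are covered by (10) or by the boundedness of $\omega_t$.

*Second step: conditional moments.* By (10) and the Cauchy–Schwarz inequality,

$$\sup_D(p_t+q_t)\le C\Big(1+\sum_{i\ge1}|\psi_i||\zeta_{t-i}|^2\Big)\Big/(1+z_t^2).$$

So (24) gives $\sum_t\sup_D(p_t+q_t)=O_P(a_n)$. This proves the first part of C2. As $g_t^2\le p_tq_t\le Cq_t$, it also gives $\sum\|g_t\|^2=O_P(a_n)$.

Write $g_t=\sum_i\psi_i^\top g_t^{(i)}$, where $g_t^{(i)}$ is defined like $g_t$ with $\zeta_{t-i}$ in place of $u_t$. On $D$ we have $|g_s^{(i)}|\le C(1+|\zeta_{s-i}|)/(1+z_s^2)$. By (23) and (25), for $1\le j\le t$,

$$\|\mathbf E[g_t^{(i)}|\mathscr F_{t-j}]\|_\infty\le\begin{cases}C|\zeta_{t-i}|\,j^{-H},&j\le i,\\ C/j,&j>i.\end{cases}$$

Expand $\|\sum_tg_t^{(i)}\|^2$, condition each term with $s\le t$ on $\mathscr F_{s-1}$, and apply (24) with at most two innovation vectors. With $C$ independent of $i$, we get

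$$\mathbf E\Big\|\sum_tg_t^{(i)}\Big\|^2\le C\sum_{s\le n}s^{-H}\Big(\sum_{j\le i}j^{-H}+\sum_{j\le n}j^{-1}\Big)\le Ca_n(\sqrt i+\log n).$$

Minkowski's inequality and the assumption on $\psi_i$ now give $\mathbf E\|G\|^2\le Ca_n\log n$. This proves C3.

*Third step: the design.* For $\kappa=1,2$, the conditional expectation given $\mathscr F_{t-j}$ of the $\kappa$th derivative of $p_t$ is the $\kappa$th derivative of a conditional density of $x_t$. By (23), it is bounded by $C/j$. The preceding computation therefore gives

$$\mathbf E\big(\|\lambda_n'\|_{L^2(D)}^2+\|\lambda_n''\|_{L^2(D)}^2\big)\le Ca_n^{-1}\log n .$$

Hence $\sup_D|\lambda_n'|=o_P(1)$.

We use the local time theorem of Jeganathan [13]. For partial sums as in (9) with an absolutely continuous innovation law, it states that $n^{H-1}\sum_tw(x_t)$ converges in law to $c\,\mathsf L(1)\int w$. Here $c>0$, and $\mathsf L(s)$ is the local time at zero, up to time $s$, of fractional Brownian motion with index $H$.

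This limit is almost surely positive. Indeed, the event $\{\mathsf L(s)>0\text{ for all }s>0\}$ is invariant under the ergodic scaling flow of fractional Brownian motion. By self-similarity its probability equals $\mathbf P(\mathsf L(1)>0)$, which is positive, so it equals one.

Since $\mathbf E\bar M(w)^2\le Ca_n$, the variable $\int w\lambda_n$ has the same limit. Thus $\lambda_n$ converges in law in $C^1(D)$ to a positive random constant. This proves C1, including (6).

*Fourth step: the variance.* We claim that

$$(26)\qquad \sum_tw(x_t)(u_t^2-\sigma^2)=o_P(a_n).$$

Put $\tilde u_t^2=\min\{(\sum_{l\le i}\psi_l^\top\zeta_{t-l})^2,B\}$. Apply (24) to the products $|\zeta_{t-l}||\zeta_{t-l'}|$ and to the truncation error. Choosing first $i$ and then $B$ large, we make both $a_n^{-1}\mathbf E\sum w(x_t)|u_t^2-\tilde u_t^2|$ and $|\sigma^2-\mathbf E\tilde u_t^2|$ arbitrarily small, uniformly in $n$.

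For the bounded variables $\omega_t=\tilde u_t^2-\mathbf E\tilde u_t^2$, the bounds (24) and (25) give $\mathbf E\{\sum w(x_t)\omega_t\}^2\le C_{i,B}\,a_n\log n$. This proves (26).

The second part of C2 follows. We also get $V_n\to\sigma^2\int w$ and, uniformly on $D$, $a_n\lambda_n=(1+o_P(1))\sum w(x_t)/\int w$. Substituting these into the consequence of Theorem 1 gives (11). $\square$

5.5. *Proof of Theorem* 3. Put $a_n=n$, $h_0=n^{-1/5}$ and $\rho\equiv1$. Let $\tau_0$ be the minimizer of

$$\mathcal L_0(\tau)=(\mu_2^2\tau^4+\|K\|^2/\tau)\int w,$$

and take $\tau_1=\tau_0/2$ and $\tau_2=2\tau_0$. Choose an even $\Theta\in C_c^\infty$ with $\Theta''=1$ on $[-\tau_2,\tau_2]$.

Draw the first $n/2$ regressors independently and uniformly. For a constant $\kappa>0$, define

$$U_1=\sum_{t\le n/2}u_t\delta_{x_t},\qquad \phi_n=\kappa n^{-1}\{\Theta_{h_0}*(vU_1)\}' .$$

For large $n$, the function $\phi_n$ is supported in $D$ and has integral zero. Also $\mathbf E\|\phi_n\|^2\le Cn^{-2/5}$ and $\mathbf E\|\phi_n'\|^2\le C$, so $\|\phi_n\|_\infty=O_P(n^{-1/10})$.

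For $t>n/2$, draw $x_t$, given the past, from the density $1+2\phi_n$ if $\|\phi_n\|_\infty\le n^{-1/20}/2$, and uniformly otherwise. All of C1–C5 except (6) hold, and $\lambda_n=1+\phi_n$ with probability tending to one. We may thus follow Section 5.2 with $\lambda\equiv1$, provided we retain the term $Y_3$ in Lemma 4.

Let $h=\tau h_0$ with $\tau\in[\tau_1,\tau_2]$. Here $b_h=\mu_2h^2$ and

$$T_h(x,y)=K_h(y-x)\{2x(y-x)+(y-x)^2-\mu_2h^2\}.$$

The last two terms contribute $O(h^2\|\phi_n\|)=o_P(\beta)$ to $\|vY_3\|_+$. To treat the first, let $\bar K(z)=\int_z^\infty sK(s)\,ds$. This function is even, supported in $[-1,1]$, and has integral $\mu_2$. Integration by parts shows that the first term contributes $2xh^2\bar K_h*\phi_n'$ to $Y_3$.

Put $\Phi_h=h^2\bar K_h*(\Theta_{h_0})''$. The bounds (15) hold for $\Phi_h$ uniformly in $\tau$, and the families $\Phi_h$, $K_h*\Phi_h$ and $\Phi_h*\Phi_h$ are admissible. It follows that (17) holds with $Z_h$ replaced by $Z_h+\tilde Z_h$, where

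$$\tilde Z_h=2\kappa n^{-1}\Phi_h*(xwU_1).$$

The evaluation of the loss in Section 5.2 now applies. Since $g_t=0$, we may use Lemma 2 with weights containing $\mathbb 1\{t\le n/2\}$. Together with the law of large numbers, it gives, uniformly in $\tau$ and in probability,

$$h_0L_n(\tau h_0)\to\mathcal L_\kappa(\tau)=\mathcal L_0(\tau)+2\kappa\,h_0(K_h*\Phi_h)(0)\int xv^3+2\kappa^2h_0\|\Phi_h\|^2\int x^2w^2 .$$

The coefficients of $\kappa$ and $\kappa^2$ are $C^1$ functions of $\tau$ alone.

By the choice of $\Theta$, we have $\Phi_h(0)=\mu_2\tau^2/h_0$. The right side of (18) therefore gains the term

$$(vU)(\tilde Z_h)=\kappa\mu_2\tau^2h_0^{-1}\int xv^3+o_P(h_0^{-1}),$$

while the leverages are unchanged to first order. Hence, uniformly in $\tau$ and in probability,

$$h_0\Big\{CV_n(\tau h_0)-\sum w(x_t)u_t^2\Big\}\to\mathcal L_\kappa(\tau)-2\kappa\mu_2\tau^2\int xv^3 .$$

Fix $\kappa$ so small that all minimizers of $\mathcal L_\kappa$ on $[\tau_1,\tau_2]$ are interior points. At each of them the second limit has a strictly negative derivative. The two limits thus have disjoint compact sets of minimizers.

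With probability tending to one, $\hat h/h_0$ lies in any prescribed neighborhood of the second set. On a sufficiently small such neighborhood, $\mathcal L_\kappa\ge(1+2c)\min\mathcal L_\kappa$ for some $c>0$. The theorem follows. $\square$
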